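\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\bs}{\bar\sigma}
\newcommand{\Eq}[1]{Eq.~(\ref{#1})}

\begin{document}

\title{Exact conditions for two-flavor pairing and for the anomaly-induced
critical point in three-flavor quark matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The competition between 2SC and CFL pairing caused by the axial anomaly is
studied analytically. We minimize the Ginzburg-Landau free energy of three
degenerate flavors over all complex $3\times3$ chiral and diquark matrices,
with the same simplifications of the couplings as in earlier comparisons of
the two phases. The outcome is governed by one combination $\kappa$ of the
coefficients. For $\kappa<9/2$ every ground state is flavor symmetric or 2SC.
In the chiral limit, flavor symmetry breaks somewhere in the phase diagram if
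and only if $\kappa>1$, and the low-temperature critical endpoint survives if
and only if $\kappa\le\kappa_c$. The threshold $\kappa_c$ is given by an
explicit algebraic equation and always lies between $2.25$ and $2.55$.
For large $\kappa$ a further phase with exactly two nonvanishing gaps appears.
We also bound the strange quark mass up to which a CFL endpoint can exist,
and we obtain in closed form the six-point coupling above which 2SC pairing
takes over the melting line of the massless Nambu--Jona-Lasinio model.
\end{abstract}

\maketitle

\section{Introduction}

Cold strongly interacting matter breaks chiral symmetry both at low density,
through a quark-antiquark condensate, and at very high density, through
color-flavor locked (CFL) pairing~\cite{ARW,review}. For three light flavors
the two regimes may be continuously connected~\cite{SW}. Hatsuda, Tachibana,
Yamamoto and Baym found a mechanism for this in a Ginzburg-Landau (GL)
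analysis~\cite{HTYB,YTHB}. The axial anomaly lets the diquark condensate act as
an external field on the chiral condensate, so that the first-order chiral
transition can terminate at a critical endpoint inside the CFL phase.
Such an endpoint was then obtained in a Nambu--Jona-Lasinio (NJL)
model~\cite{ABHY}.

These works assumed flavor-symmetric condensates. Basler and
Buballa~\cite{BB} dropped this assumption and discovered numerically that the
same anomalous coupling can favor a two-flavor color superconductor (2SC),
even for equal quark masses. For their NJL parameters the 2SC phase covers
the endpoint, except in a tiny interval of the coupling. They supported this
with a numerical GL example, in which one 2SC ansatz is compared with the CFL
solution along one line in coefficient space.

Later studies added a strange quark mass and kaon condensation to the GL
potential, using a common chiral condensate for all flavors~\cite{SST}.
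Others added neutrality constraints and vector interactions~\cite{ZK} or the
Polyakov loop~\cite{PB} to the NJL model. Recent work on the neutral phase
diagram~\cite{GHB} omits the chiral-diquark vertex. To our knowledge, the
couplings for which the endpoint is a true ground state have not been
determined. A comparison of selected condensates cannot settle this question:
it can rule the endpoint out, but it can never establish it, since another
pairing pattern might be better still.

In this article we answer the question for the GL potential by minimizing it
without any ansatz. This turns the observation of Ref.~\cite{BB} into
necessary and sufficient conditions. It also shows where the list of phases
considered there is complete, and that it is not complete in general.
All decimal numbers below are evaluations of the displayed formulas.

The model is set up in Sec.~\ref{sec:model}. The results are presented in
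Sec.~\ref{sec:results} and summarized in Sec.~\ref{sec:conclusions}.
The longer proofs are collected in the appendices.

\section{The model}
\label{sec:model}

\subsection{The free energy}

Let $\Phi$, $d_L$ and $d_R$ be the complex $3\times3$ matrices of the chiral
and the left- and right-handed diquark condensates, and let
$P=d_L^\dagger d_L$, $Q=d_R^\dagger d_R$. For homogeneous condensates the
general quartic potential of Ref.~\cite{YTHB}, supplemented by the leading
quark-mass term $h\propto m$, reads
\begin{align}
\Omega={}&\frac{a_0}{2}\Tr\,\Phi^\dagger\Phi
+\frac{b_1}{24}(\Tr\,\Phi^\dagger\Phi)^2
+\frac{b_2}{24}\Tr(\Phi^\dagger\Phi)^2
-c_0\,\re\det\Phi-\frac h3\,\re\,\Tr\,\Phi\notag\\
&+\alpha_0\Tr(P+Q)+\beta_1\big[(\Tr P)^2+(\Tr Q)^2\big]
+\beta_2\Tr(P^2+Q^2)+\beta_3\Tr PQ+\beta_4\Tr P\,\Tr Q\notag\\
&+2\gamma_1\re\,\Tr(d_Rd_L^\dagger\Phi)
+\lambda_1\Tr(d_Ld_L^\dagger\Phi\Phi^\dagger+d_Rd_R^\dagger\Phi^\dagger\Phi)
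+\lambda_2\Tr(P+Q)\,\Tr\,\Phi^\dagger\Phi\notag\\
&+2\lambda_3\re\big[\det\Phi\;\Tr(d_Ld_R^\dagger\Phi^{-1})\big].
\label{Omega}
\end{align}
The terms with $c_0$ and $\gamma_1$ are due to the anomaly. We use the
customary combinations
\begin{gather}
a=3a_0,\quad b=\tfrac12(3b_1+b_2),\quad c=3c_0,\quad \alpha=12\alpha_0,\quad
\gamma=6\gamma_1,\notag\\
\beta=12(6\beta_1+2\beta_2+\beta_3+3\beta_4),\quad
\lambda=6(\lambda_1+3\lambda_2-\lambda_3),
\end{gather}
and in addition the flavor-octet stiffness $\beta_8=12(2\beta_2+\beta_3)$.

Except in Sec.~\ref{ssec:general} we set $\lambda_i=0$, as in the main
three-flavor analysis of Ref.~\cite{YTHB}, and $b_1=0$, so that the quartic
chiral term is additive in flavor. Both choices were also made in the example
of Ref.~\cite{BB}. The coefficients $a$ and $\alpha$ are arbitrary and span
the phase diagram. For the others we assume $b,c,\gamma>0$, $h\ge0$, and
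\begin{equation}
0<\beta_8<\beta,\qquad 2\beta_2-\beta_3>0,\qquad
3(2\beta_1-\beta_4)+2\beta_2-\beta_3>0 .
\label{cond}
\end{equation}
The condition $\beta_8>0$ makes CFL the preferred pairing at
$\gamma=0$~\cite{IB}. The last two conditions disfavor unequal left- and
right-handed pairing. All of them hold for the weak-coupling values
$\beta_1=\beta_2>0$, $\beta_3=\beta_4=0$~\cite{IB}.
By a ground state we always mean a global minimum of $\Omega$.

\subsection{Reduction to six variables}

Write $P=N+D$ and $Q=N-D$. The quartic diquark terms become
\begin{equation}
(2\beta_1+\beta_4)(\Tr N)^2+(2\beta_2+\beta_3)\Tr N^2
+(2\beta_1-\beta_4)(\Tr D)^2+(2\beta_2-\beta_3)\Tr D^2 .
\end{equation}
By \Eq{cond} the part containing $D$ is positive unless $D=0$.

Let $\sigma_i$ be the singular values of $\Phi$ and $x_i$ the eigenvalues of
$N$, both in increasing order. We use two known inequalities for the ordered
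singular values $\varsigma_i$ of square matrices: von Neumann's
$|\Tr AB|\le\sum_i\varsigma_i(A)\varsigma_i(B)$~\cite{HJ}, and the
Bhatia-Kittaneh inequality
$2\varsigma_i(AB^\dagger)\le\varsigma_i(A^\dagger A+B^\dagger B)$~\cite{BK}.
Together they give $|\Tr(d_Rd_L^\dagger\Phi)|\le\sum_ix_i\sigma_i$.
Moreover, $\re\det\Phi\le\sigma_1\sigma_2\sigma_3$ and
$\re\,\Tr\,\Phi\le\sum_i\sigma_i$. Hence $3\Omega\ge W$, where
\begin{equation}
W=\sum_i\Big(\frac a2\sigma_i^2+\frac b4\sigma_i^4-h\sigma_i
+\frac\alpha2x_i-\gamma x_i\sigma_i\Big)-c\,\sigma_1\sigma_2\sigma_3
+\frac{3\beta}{4}\bar x^2+\frac{\beta_8}{4}\sum_i\delta x_i^2 .
\label{Wdim}
\end{equation}
Throughout, a bar denotes the flavor average and $\delta x_i=x_i-\bar x$.

Equality holds for $\Phi=\mathrm{diag}(\sigma_i)$ and
$d_L=-d_R=\mathrm{diag}(\sqrt{x_i})$. Therefore every ground state has $P=Q$,
and its $(\sigma_i,x_i)$ minimize $W$ on the domain $\sigma_i,x_i\ge0$.
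Conversely, every minimum of $W$ yields a ground state.

We label the phases by these six numbers. If neither $\sigma_i$ nor $x_i$
depends on $i$, the three matrices are multiples of unitary matrices, and
saturating the inequalities leaves only symmetry transforms of the ansatz of
Ref.~\cite{HTYB}. Such a state is called flavor symmetric. It is CFL if
$x_i>0$ and unpaired otherwise. In a 2SC state exactly one $x_i$ is nonzero.

\subsection{Parameters}

We measure $\sigma_i$ in units of $\sigma_0=c/3b$, and $a$, $h$, $W$ in units
of $b\sigma_0^2$, $b\sigma_0^3$, $b\sigma_0^4$. We further define
\begin{equation}
y_i=\frac{\gamma x_i}{b\sigma_0^3},\quad
\eta=-\frac{\alpha\gamma}{\beta b\sigma_0^3},\quad
k=\frac{9b\gamma^2}{\beta c^2},\quad
\rho=\frac{\beta_8}{\beta},\quad
\tau=\frac{3}{1+2\rho},
\end{equation}
so that $0<\rho<1$ and $1<\tau<3$. Weak coupling corresponds to $\rho=1/4$,
$\tau=2$. The decisive parameter will be
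\begin{equation}
\kappa=k\,\frac{1-\rho}{\rho}
=\frac{9b\gamma^2}{c^2}\Big(\frac1{\beta_8}-\frac1\beta\Big).
\label{kappa}
\end{equation}
In these units
\begin{equation}
W=\sum_i\Big[\frac a2\sigma_i^2+\frac14\sigma_i^4-h\sigma_i
-y_i\Big(\sigma_i+\frac{\eta}{2k}\Big)\Big]-3\sigma_1\sigma_2\sigma_3
+\frac{3\bar y^2+\rho\sum_i\delta y_i^2}{4k}.
\label{W}
\end{equation}

Let $S=\sum_i\delta\sigma_i^2$ and $r=a-2k$. Using
$\sum_i\sigma_i^3-3\sigma_1\sigma_2\sigma_3=\frac92\bs S$ and completing the
squares in $\bar y$ and $\delta y_i$, we obtain the identity
\begin{equation}
W=\sum_iV(\sigma_i)+\Big(\frac92\bs-\kappa\Big)S
+\frac{3}{4k}(\bar y-\eta-2k\bs)^2
+\frac{\rho}{4k}\sum_i\Big(\delta y_i-\frac{2k}{\rho}\delta\sigma_i\Big)^2 ,
\label{key}
\end{equation}
with
\begin{equation}
V(\sigma)=\frac{\sigma^4}{4}-\sigma^3+\frac r2\sigma^2-(\eta+h)\sigma
-\frac{\eta^2}{4k}.
\label{V}
\end{equation}
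The second term of \Eq{key} displays the competition between the two anomalous
couplings. The determinant aligns the three chiral condensates, whereas the
response of the diquarks drives them apart.

The function $V$ is the CFL potential of Ref.~\cite{HTYB} with the diquark
field eliminated. Its critical endpoint, which we call $A$, lies at
\begin{equation}
r=3,\qquad \eta+h=1,\qquad \sigma_i=1,\qquad y_i=\eta+2k .
\label{A}
\end{equation}
There $V=(\sigma-1)^4/4+\mathrm{const}$. We only consider $A$ when
$\eta+2k>0$, so that it belongs to the paired phase. For $h=0$ this is
automatic.

\section{Results}
\label{sec:results}

We start with degenerate quarks and then make the strange quark heavier.
The last two subsections go beyond the simplified GL potential.

\subsection{Equal quark masses}

The first question is which phases have to be considered at all.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $\kappa<9/2$. For all $a$,
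$\alpha$ and $h\ge0$, a ground state is either flavor symmetric or, up to a
permutation, of the 2SC form}
\begin{equation}
(\sigma_i)=(\sigma,\sigma,s),\qquad (y_i)=(0,0,Y),\qquad
s>\sigma\ge0,\qquad Y=\tau(2ks+\eta)>0 .
\label{2SC}
\end{equation}
\emph{In the second case $\bs\le2\kappa/9$, and $\sigma=0$ if $h=0$.}
\medskip

The proof is given in App.~\ref{app:one}. The theorem excludes, among others,
CFL states with unequal gaps, which could have interpolated between CFL and
2SC. It also shows that the restriction $\sigma=0$, an assumption in the
example of Ref.~\cite{BB}, is exact in this range. In the chiral limit, any
point of the phase diagram is thus decided by comparing the symmetric solution
with the minimum of
\begin{equation}
W_{\rm 2SC}(s)=\frac{s^4}{4}+\frac a2s^2-\frac{\tau}{4k}(2ks+\eta)^2
\label{W2SC}
\end{equation}
over $s\ge0$ with $2ks+\eta>0$.

\medskip\noindent\textbf{Theorem 2.} \emph{For $\kappa\le1$ every ground state
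is flavor symmetric, for all $a$, $\alpha$ and $h\ge0$. For $\kappa>1$ and
$h=0$, flavor symmetry is broken in an open region of the $a$-$\alpha$ plane.}

\medskip\noindent\textbf{Theorem 3.} \emph{For $h=0$, the endpoint $A$ is a
ground state if and only if $\kappa\le\kappa_c$, where}
\begin{equation}
\kappa_c=\frac{3(\tau-1)}{t^4+2\tau t-3},\qquad
(t^4+2\tau t-3)(t^3+3t-\tau)=2(\tau-1)(3-\tau)\,t ,
\label{kc}
\end{equation}
\emph{and $t$ is the unique positive solution with $t^4+2\tau t>3$.
For all $1<\tau<3$,}
\begin{equation}
\frac94<\kappa_c<\frac{51}{20}.
\label{window}
\end{equation}
\emph{For arbitrary $h\ge0$, $A$ is a ground state if $\kappa\le9/4$, and it
is not even a local minimum if $\kappa\ge9/2$.}
\medskip

The statements for arbitrary $h$ are proved in App.~\ref{app:two}. The
remaining ones follow from a single calculation, which also shows how the 2SC
phase spreads.

Let $h=0$. In the symmetric ansatz, the first-order line inside the CFL phase
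is $r=2+\eta$ with $0<\eta<1$. On it the solutions
$\sigma=1\pm\sqrt{1-\eta}$ coexist, with
$W_{\rm CFL}=-\frac34\eta^2(1+1/k)$. The line starts at $\eta=0$, on the
boundary of the normal phase, and ends at $A$. We put $s=\eta t$ and use
$k(\tau-1)=\kappa(3-\tau)/3$ and $(3-\tau)/k=3(\tau-1)/\kappa$. Then
$W_{\rm 2SC}-W_{\rm CFL}=\eta^2g(t)$, where
\begin{equation}
g(t)=\frac{\eta^2t^4}{4}
+\Big[1+\frac\eta2-\frac{\kappa(3-\tau)}{3}\Big]t^2-\tau t
+\frac34\Big[1+\frac{\tau-1}{\kappa}\Big].
\label{g}
\end{equation}
For $\eta>0$, the minimum of $g$ on $t\ge0$ is attained at the only positive
zero of $g'$. It increases strictly with $\eta$ and decreases strictly with
$\kappa$. If it is negative, the symmetric states are not ground states. If it
is nonnegative and $\kappa<9/2$, they are ground states by Theorem~1.

For $\eta=0$ and $\kappa=1$ one has $g(3/2)=0$. For every $\kappa>1$,
$g(3/2)$ is therefore negative at small $\eta$. This proves the second part of
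Theorem~2.

For $\eta=1$ and $\kappa=9/4$,
\begin{equation}
g(t)=\tfrac14(t-1)^2(t^2+2t+3)+\tfrac1{12}(\tau-1)(3t-2)^2>0 .
\end{equation}
For $\eta=1$, $\kappa=51/20$ and $t=0.82$, $g$ is an affine function of $\tau$
with the values $-0.091$ at $\tau=1$ and $-1.3\times10^{-4}$ at $\tau=3$, so it
is negative in between. Hence the minimum of $g$ at $\eta=1$ changes sign at
exactly one value $\kappa_c$, which obeys \Eq{window}. This value is
characterized by $g=g'=0$ for some $t>0$, that is, by
\begin{equation}
t^4+2\tau t-3=\frac{3(\tau-1)}{\kappa},\qquad
t^3+3t-\tau=\frac{2\kappa(3-\tau)}{3}\,t .
\end{equation}
These equations are equivalent to \Eq{kc}, which proves Theorem~3 for $h=0$.

The monotonicity of $g$ now gives the fate of the whole first-order line:
\begin{center}
\begin{tabular}{ll}
\hline
$\kappa\le1$ & The phase diagram of the symmetric ansatz is exact.\\
$1<\kappa<\kappa_c$\qquad\qquad & 2SC covers a segment $0<\eta<\eta_*<1$,
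which grows with $\kappa$. The endpoint survives.\\
$\kappa>\kappa_c$ & The entire line, including its endpoint, is removed.\\
\hline
\end{tabular}
\end{center}
The same sequence was seen in the NJL calculation of Ref.~\cite{BB}, where the
2SC phase first shows up close to the meeting point of the three symmetric
phases and later reaches the endpoint. Since $\kappa\propto\gamma^2$,
\Eq{window} has a consequence that does not depend on any coefficient: at
fixed $b$, $c$ and $\beta_i$, the endpoint is lost at a value of $\gamma$
between $1.5$ and $1.6$ times the value at which 2SC pairing first appears.

For the weak-coupling ratio $\tau=2$, \Eq{kc} gives $t=0.9003$ and
$\kappa_c=2.384$. The 2SC phase then appears at
$\gamma=0.192\,c\sqrt{\beta/b}$ and removes the endpoint at
$\gamma=0.297\,c\sqrt{\beta/b}$. Reference~\cite{YTHB} distinguishes two
topologies of the phase diagram, separated by
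$\gamma=\frac13c\sqrt{\beta/b}$. For $\tau=2$, the one with the larger coupling
therefore never contains the endpoint. The example of Ref.~\cite{BB} has
$\tau=2^{2/3}$ and $b=c=\beta=1$, for which $\kappa_c=2.33$ and the endpoint
survives up to $\gamma=0.455$.

Some upper limit on $\kappa$ is needed in Theorem~1, because a further phase
exists when the determinant term is weak.

\medskip\noindent\textbf{Theorem 4.} \emph{Fix $b$, $\gamma$ and the
$\beta_i$. If $c$ and $h$ are small enough, there is an open region of the
$a$-$\alpha$ plane in which every ground state has exactly two nonvanishing
$x_i$.}
\medskip

To see this, we return to the units of \Eq{Wdim} and define
\begin{equation}
\sigma_*=\frac{\gamma}{\sqrt{b\beta_8}},\qquad
x_*=\sqrt{\frac{b}{\beta_8}}\,\sigma_*^2 .
\end{equation}
For $a=c=h=0$ and $\alpha=\gamma\sigma_*-\frac23(\beta-\beta_8)x_*$ one has,
up to a constant,
\begin{equation}
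W=\sum_i\Big[\frac14\big(\sqrt b\,\sigma_i^2-\sqrt{\beta_8}\,x_i\big)^2
+\frac{\sqrt{b\beta_8}}{2}\,x_i(\sigma_i-\sigma_*)^2\Big]
+\frac{\beta-\beta_8}{12}\Big(\sum_ix_i-2x_*\Big)^2 .
\end{equation}
All terms are nonnegative. They vanish only if two flavors have
$(\sigma_i,x_i)=(\sigma_*,x_*)$ and the remaining one has $(0,0)$. For the
latter, $\partial W/\partial x_i=\gamma\sigma_*/2>0$. Since $W$ grows
quartically in the condensates, its global minima stay close to these points
under small changes of $a$, $\alpha$, $c$ and $h$. The derivative then remains
positive, so one $x_i$ remains exactly zero while the other two remain
positive. This proves the theorem.

This pairing pattern is known as uSC or dSC in matter where it is caused by
the strange quark mass and neutrality~\cite{IMTH,GHB}. Here it arises
spontaneously for degenerate quarks. We have not determined the smallest
$\kappa$ at which it occurs.

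\subsection{Heavier strange quark}

A larger strange quark mass adds a term $-\Delta h\,\sigma_3$ with
$\Delta h\propto m_s-m>0$ to $W$. By a CFL endpoint we now mean a ground state
with $(\sigma_i)=(\sigma,\sigma,s)$ and all $y_i>0$, at which the Hessian with
respect to $(\sigma,s)$, after elimination of the $y_i$, has a zero mode.

\medskip\noindent\textbf{Theorem 5.} \emph{For $\kappa<9/2$ there is no CFL
endpoint at any $a$, $\alpha$ and $h\ge0$ if $\Delta h\ge27/2$. In the original
units this condition reads $\Delta h\ge c^3/2b^2$.}
\medskip

The proof is given in App.~\ref{app:mass}. The unit of $h$ is the common mass
at which the first-order transition of unpaired matter ends, so the bound is
$13.5$ times that mass. We do not claim that this constant is optimal. The
theorem is an analytic counterpart of the finding of Ref.~\cite{BB} that the
additional endpoint is absent for physical masses.

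\subsection{General coefficients}
\label{ssec:general}

A necessary condition for the endpoint can be given without setting $b_1$ or
the $\lambda_i$ to zero. We use the original units and equal masses. For
diagonal condensates, \Eq{Wdim} (with $b_2/2$ in place of $b$) acquires the
terms
\begin{equation}
\frac{b_1}{8}\Big(\sum_i\sigma_i^2\Big)^2
+6\sum_ix_i\Big(\lambda_1\sigma_i^2+\lambda_2\sum_j\sigma_j^2
-\lambda_3\prod_{j\ne i}\sigma_j\Big).
\end{equation}
At a flavor-symmetric point $(\sigma,x)$ the Hessian splits into a singlet and
an octet $2\times2$ block. Their entries are:
\begin{center}
\begin{tabular}{lccc}
\hline
 & $\sigma\sigma$ & $\sigma x$ & $xx$\\
\hline
singlet & $w_1$ & $-\gamma+2\lambda\sigma$ & $\beta/2$\\
octet & \quad$w_1+3c\sigma-3b_1\sigma^2+18\lambda_3x$\quad &
\quad$-\gamma+6(2\lambda_1+\lambda_3)\sigma$\quad & $\beta_8/2$\\
\hline
\end{tabular}
\end{center}
At a CFL endpoint the singlet determinant vanishes, which fixes $w_1$.
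The octet determinant must be nonnegative, and therefore
\begin{equation}
3c\sigma-3b_1\sigma^2+18\lambda_3x\;\ge\;
\frac{2\,[\gamma-6(2\lambda_1+\lambda_3)\sigma]^2}{\beta_8}
-\frac{2(\gamma-2\lambda\sigma)^2}{\beta}.
\label{general}
\end{equation}
An additional term $\Tr\,U(\Phi^\dagger\Phi)$ with any smooth $U$ changes only
$w_1$. Hence \Eq{general} also holds for $b<0$ with a stabilizing term
$\Tr(\Phi^\dagger\Phi)^3$. For $b_1=\lambda_i=0$ it reduces to
$3c\sigma\ge2\gamma^2(1/\beta_8-1/\beta)$. In that case no choice of $U$ gives
a flavor-symmetric CFL endpoint without the determinant term.

\subsection{Melting line of the NJL model}

For massless quarks an expansion in the condensates is exact at a continuous
transition to the normal phase. The first appearance of 2SC pairing on the
melting line can thus be located in the NJL model itself. In the notation of
Ref.~\cite{BB}, with chiral condensates $\phi_i$ and diquark condensates $s_i$,
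the mean-field potential is
\begin{gather}
\Omega_{\rm NJL}=\Omega_q(M_i,\Delta_i)+2G\sum_i\phi_i^2-4K\phi_1\phi_2\phi_3
+\sum_i\Big(H-\frac{K'}{2}\phi_i\Big)|s_i|^2,\notag\\
M_i=-4G\phi_i+2K\prod_{j\neq i}\phi_j+\frac{K'}{4}|s_i|^2,\qquad
\Delta_i=-2\Big(H-\frac{K'}{4}\phi_i\Big)s_i .
\end{gather}
Here $\Omega_q$ is the quasiparticle contribution with momentum cutoff
$\Lambda$, and $K'$ is the anomalous chiral-diquark coupling.

We count $\phi_i=O(s^2)$. The squares of the nine quasiparticle gaps sum to
$4\sum_i|\Delta_i|^2$, and their fourth powers sum to
$2\sum_i|\Delta_i|^4+2(\sum_i|\Delta_i|^2)^2$. To order $s^4$ this gives
\begin{equation}
\Omega_q=\Omega_q(0,0)-\frac\chi2\sum_iM_i^2-\Pi\sum_i|\Delta_i|^2
+J\Big[\sum_i|\Delta_i|^4+\Big(\sum_i|\Delta_i|^2\Big)^2\Big].
\end{equation}
With $\xi=p-\mu$, $\omega_n=(2n+1)\pi T$ and all integrals over
$-\Lambda<p<\Lambda$, the coefficients are
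\begin{align}
\chi&=\frac{3}{2\pi^2}\int dp\,p\tanh\frac{\xi}{2T}
\simeq\frac{3}{2\pi^2}\Big(\Lambda^2-\mu^2-\frac{\pi^2T^2}{3}\Big),\notag\\
\Pi&=\frac1{\pi^2}\int dp\,\frac{p^2}{\xi}\tanh\frac{\xi}{2T}
\simeq\frac1{\pi^2}\Big(\Lambda^2-3\mu^2-\frac{\pi^2T^2}{3}+\mu^2L\Big),
\label{loops}\\
J&=\frac{T}{2\pi^2}\sum_n\int\frac{dp\,p^2}{(\omega_n^2+\xi^2)^2}
\simeq\frac1{2\pi^2}\Big[\frac{7\zeta(3)\mu^2}{8\pi^2T^2}+\frac L4-\frac12
-\frac{\mu^2}{\Lambda^2-\mu^2}
-\frac{\mu^2(\Lambda^2+\mu^2)}{4(\Lambda^2-\mu^2)^2}\Big].\notag
\end{align}
Here $L=\ln[4e^{2\gamma_E}(\Lambda^2-\mu^2)/\pi^2T^2]$, and $\simeq$ omits
terms suppressed by $e^{-(\Lambda-\mu)/T}$.

The melting line is $4H\Pi=1$, and stability of the normal phase requires
$4G\chi<1$. On this line the explicit terms $|s_i|^2$ and $\phi_i|s_i|^2$
cancel against the $\Pi$ term. The gap equations for the chiral condensates
give $\phi_i=-\chi K'|s_i|^2/[4(1-4G\chi)]$. Inserting this, the quartic part
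of the potential is
\begin{equation}
16H^4J\Big[\Big(\sum_i|s_i|^2\Big)^2
+\Big(1-\frac{K'^2}{K_*'^2}\Big)\sum_i|s_i|^4\Big],\qquad
K_*'^2=512\,H^4J\Big(\frac1\chi-4G\Big).
\label{Kstar}
\end{equation}
At fixed $\sum_i|s_i|^2$, the sum $\sum_i|s_i|^4$ is smallest for CFL and
largest for 2SC pairing. Wherever the melting is continuous, the phase just
below the line is therefore CFL for $K'<K_*'$ and 2SC for $K'>K_*'$. For
$K'>\sqrt2K_*'$ the quartic term is negative in the 2SC direction, and a
continuous melting is impossible.

For the massless parameter set of Ref.~\cite{ABHY} ($\Lambda=602.3$~MeV,
$G\Lambda^2=1.926$, $H\Lambda^2=1.74$, $K\Lambda^5=12.36$), \Eq{loops} gives
$T\approx54$~MeV and $K_*'\approx2.8K$ at $\mu=0.50\,\Lambda$, and
$T\approx60$~MeV and $K_*'\approx3.3K$ at $\mu=0.55\,\Lambda$. This is in line
with Ref.~\cite{BB}, where, for $m=5.5$~MeV, the 2SC phase emerges around
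$K'=3K$ and then extends to larger $\mu$.

\section{Conclusions}
\label{sec:conclusions}

We have determined when the axial anomaly breaks flavor symmetry in dense
matter with three degenerate flavors, within the GL model in which the
low-temperature endpoint was proposed. The minimization covers all homogeneous
matrix condensates. In the chiral limit there are two sharp thresholds:
2SC pairing appears for $\kappa>1$, and it removes the endpoint for
$\kappa>\kappa_c$, with $2.25<\kappa_c<2.55$. Below $\kappa_c$ no other pairing
pattern can displace the endpoint. The scenarios of Refs.~\cite{HTYB,YTHB} and
of Ref.~\cite{BB} are thus both realized, on the two sides of an explicit
boundary. For large $\kappa$ a phase with two nonvanishing gaps has to be
included as well.

The theorems are mean-field statements about the quartic potential with
$b_1=\lambda_i=0$. For general coefficients we have only the necessary
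condition \Eq{general}. In the NJL model our result concerns the melting line,
and it does not locate the endpoint, where the condensates are not small.
Inhomogeneous phases, neutrality, and mass terms beyond the leading one,
such as those that drive kaon condensation~\cite{SST}, were not considered.
It would be worthwhile to search for the phase of Theorem~4 in the NJL model
at small $K/K'$.

\appendix

\section{Proof of Theorem 1}
\label{app:one}

Consider a global minimum of \Eq{W}. If $S=0$, then $W$ is strictly convex and
permutation symmetric in the $y_i$, so the minimum is flavor symmetric.
We therefore assume $S>0$.

\emph{Step 1: $\bs\le2\kappa/9$.} Let $z_i=\max(0,\sigma_i+\eta/2k)$.
Since $y_i\ge0$, replacing $\sigma_i+\eta/2k$ by $z_i$ does not increase $W$.
Minimizing afterwards over unrestricted $y_i$ bounds the $y$-dependent terms
from below by
\begin{equation}
-3k\bar z^2-\frac k\rho\sum_i\delta z_i^2
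=-k\sum_iz_i^2-\kappa\sum_i\delta z_i^2 .
\end{equation}
Because $|z_i-z_j|\le|\sigma_i-\sigma_j|$, we have $\sum_i\delta z_i^2\le S$.
Hence
\begin{equation}
W\ge\sum_iv(\sigma_i)+\Big(\frac92\bs-\kappa\Big)S,\qquad
v(\sigma)=\frac{\sigma^4}{4}-\sigma^3+\frac a2\sigma^2-h\sigma
-k\max\Big(0,\sigma+\frac{\eta}{2k}\Big)^2 .
\end{equation}
The best symmetric state has $W=3\min v$. It follows that
$\bs\le2\kappa/9<1$.

\emph{Step 2: two flavors coincide.} We use the standard device of varying a
cubic invariant at fixed lower invariants. Write $S=6e^2$ and
$\sum_i\delta y_i^2=6f^2$ with $e>0$, $f\ge0$. Then
$\delta\sigma_j=2e\cos(\theta+2\pi j/3)$ for some angle $\theta$. This gives
$\min_j\delta\sigma_j\le-e$ and $\sum_j\delta\sigma_j^3=6e^3\cos3\theta$.
Thus $e\le\bs$, and in the same way $f\le\bar y$. The configuration
\begin{equation}
(\delta\sigma_i)=e\,(-1,-1,2),\qquad (\delta y_i)=f\,(-1,-1,2)
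\label{aligned}
\end{equation}
is therefore admissible. At fixed $\bs$, $\bar y$, $e$ and $f$, the only terms
of $W$ that can still vary are
\begin{equation}
(\bs-1)\sum_i\delta\sigma_i^3-\sum_i\delta y_i\,\delta\sigma_i .
\end{equation}
Since $\bs<1$, this is minimal exactly for \Eq{aligned} and its permutations.
We write $\sigma=\bs-e$ and $s=\bs+2e$.

\emph{Step 3: $y_1=y_2=0$.} Suppose instead that all $y_i>0$. Then $\sigma>0$,
because $\partial W/\partial\sigma_1<0$ at $\sigma_1=0$. The minimum is
interior, so the two squares in \Eq{key} vanish, and $(\bs,e)$ is a local
minimum of
\begin{equation}
F=\frac W3=V(\bs)+(r-2\kappa+3\bs+3\bs^2)\,e^2+2(\bs-1)\,e^3+\frac32e^4 .
\label{F}
\end{equation}
Eliminating $r$ by means of $F_e=0$, we find
\begin{equation}
F_{ee}=6e(\bs+2e-1),\qquad F_{\bs e}=6e(1+2\bs+e),\qquad
F_{\bs\bs}=2\kappa-9\bs+3e(1-\bs+e).
\end{equation}
As $F_{\bs e}>0$, a minimum requires $F_{ee}>0$. Together with $e\le\bs$ this
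implies $\bs>1/3$, and hence $F_{\bs\bs}<6+3e$. On the other hand, $\bs<1$
gives $F_{ee}<12e^2$, so that
\begin{equation}
F_{\bs\bs}\ge\frac{F_{\bs e}^2}{F_{ee}}>3(1+2\bs+e)^2>\frac{25}{3}+10e .
\end{equation}
This is a contradiction.

The case $y_3=0$ is excluded too. In it, $W$ is a sum of single-flavor terms
plus $\frac92\bs S>0$, and thus lies above the best unpaired symmetric state.
So $y_3=Y>0$, and the conditions for a minimum are
\begin{gather}
Y=\tau(2ks+\eta),\qquad \rho Y\le2k(s-\sigma),\label{kkt}\\
(a+s^2)s-3\sigma^2=h+Y,\qquad (a+\sigma^2-3s)\,\sigma=h .\label{gap}
\end{gather}
The inequality is
$\partial W/\partial y_1\ge0=\partial W/\partial y_3$. The last equation also
holds at the boundary $\sigma=0$, where $\partial W/\partial\sigma_1=-h$ must
be nonnegative. This proves \Eq{2SC}.

\emph{Step 4: $\sigma=0$ if $h=0$.} Suppose $h=0$ and $\sigma>0$. Then
\Eq{gap} gives $a=3s-\sigma^2$ and $Y=(s^2-\sigma^2)(s+3)$. Eliminating
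$\sigma$ and $Y$ near the minimum leaves the function
$W_{\rm 2SC}(s)-\frac12(3s-a)^2$. Its second derivative
$a+3s^2-9-2k\tau$ must be nonnegative. With $a<3s$ this means
\begin{equation}
2k\tau<3s^2+3s-9 ,
\label{second}
\end{equation}
and in particular $s>1$.

Next we compare with the symmetric state $\sigma_i=s$, $y_i=Y/\tau$. The
energy of our minimum exceeds that of this state by
\begin{equation}
-\frac12(s^2-\sigma^2)^2+\frac{\rho Y^2}{2k\tau}
=\frac12(s^2-\sigma^2)^2\Big[\frac{\rho(s+3)^2}{k\tau}-1\Big].
\end{equation}
This must not be positive, so $k\tau\ge\rho(s+3)^2$. Since $s\le3\bs<3$, the
right-hand side of \Eq{second} is smaller than $(s+3)^2$, which forces
$\rho<1/2$. But then
\begin{equation}
\kappa=k\,\frac{1-\rho}{\rho}\ge\frac{(1-\rho)(1+2\rho)}{3}(s+3)^2
>\frac{16}{3},
\end{equation}
contrary to $\kappa<9/2$. This completes the proof.

\section{Theorems 2 and 3 for arbitrary quark mass}
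\label{app:two}

\emph{No flavor breaking for $\kappa\le1$.} Assume that a ground state has the
form of \Eq{2SC}. By Theorem~1, $\sigma\le\bs\le2/9$ and $s\le2/3$.
Subtracting the two equations~(\ref{gap}) gives
$(s-\sigma)(a+s^2+s\sigma+\sigma^2+3\sigma)=Y$. With \Eq{kkt} this implies
$a<2k/\rho$, that is, $r<2\kappa\le2$. The same equations give
\begin{equation}
\eta+h=rs+s^3-3\sigma^2-\tfrac23(1-\rho)Y
\ge rs-3\sigma^2-\tfrac43(s-\sigma)
=(r-2)s+2\bs-3\sigma^2\ge r-2 .
\end{equation}
With $u=\sigma'-1$ and $w=\sqrt{3-r}>1$ we can therefore write
\begin{equation}
V(\sigma')=\tfrac14(u^2-w^2)^2-(\eta+h+2-r)\,u+\mathrm{const},
\end{equation}
where the coefficient $\eta+h+2-r$ is nonnegative.

The symmetric state $\sigma_i=1+w$, $y_i=\eta+2k(1+w)$ is admissible, because
$\eta+2ks>0$. It has $W=3V(1+w)$. For the condensates of the assumed ground
state, which obey $0\le\sigma_i\le3\bs<1$,
\begin{equation}
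V(\sigma_i)-V(1+w)\ge\tfrac14\big[1-(\sigma_i-1)^2\big]^2
=\sigma_i^2\Big(1-\frac{\sigma_i}{2}\Big)^2\ge(1-3\bs)\,\sigma_i^2 .
\end{equation}
Nonnegative $\sigma_i$ satisfy $S\le\frac23\sum_i\sigma_i^2$, so
$(\kappa-\frac92\bs)S\le(\frac23-3\bs)\sum_i\sigma_i^2$. Equation~(\ref{key})
then yields $W-3V(1+w)\ge\frac13\sum_i\sigma_i^2>0$, which is a contradiction.

\emph{Survival of $A$ for $\kappa\le9/4$.} At the parameters of \Eq{A}, the
state $A$ is the best symmetric state. By Theorem~1 a better state would be of
the form of \Eq{2SC} with $\sigma\le\bs\le1/2$. For such states \Eq{key} gives
\begin{align}
W-W_A&\ge\tfrac12(\sigma-1)^4+\tfrac14(s-1)^4
+\big(2\sigma+s-\tfrac32\big)(s-\sigma)^2\notag\\
&=\tfrac14(s^4-4s+3)
+\sigma(1-\sigma)\big[3s-\tfrac12(\sigma^2+\sigma+4)\big].
\end{align}
The first term in the last line is nonnegative, and the square bracket is at
least $3s-19/8$. This settles the case $s\ge19/24$. For smaller $s$ we use
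$\sigma(1-\sigma)\le1/4$ and obtain
\begin{equation}
4(W-W_A)\ge s^4-s+\tfrac58
=\big(s^2-\tfrac12\big)^2+\big(s-\tfrac12\big)^2+\tfrac18>0 .
\end{equation}

\emph{Instability of $A$ for $\kappa\ge9/2$.} Near $A$ all $y_i$ are positive,
so \Eq{F} applies. Along $\bs=1-e$ it gives
$F-F_A=(9-2\kappa)e^2-9e^3+O(e^4)$, which is negative for small $e>0$.

\section{Proof of Theorem 5}
\label{app:mass}

When all $y_i>0$, they can be eliminated with \Eq{key}. Up to a constant,
\begin{equation}
W=\frac{\sigma^4}{2}+r\sigma^2+\frac{s^4}{4}+\frac r2s^2-3\sigma^2s
-\frac{2\kappa}{3}(s-\sigma)^2-(\eta+h)(2\sigma+s)-\Delta h\,s ,
\end{equation}
with $\sigma,s>0$ as in Step~3 above. Let $q=s-\sigma$. Subtracting the two
stationarity conditions gives
\begin{equation}
\Delta h=q\,(r-2\kappa+s^2+s\sigma+\sigma^2+3\sigma),
\label{dh}
\end{equation}
so $q\ne0$. In fact $q>0$, since otherwise exchanging the strange flavor with
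a light one would lower $W$.

At a minimum, the third derivative along a zero mode of the Hessian must
vanish. Since $W_{\sigma\sigma\sigma}=12\sigma$ and $W_{sss}=6s$ are nonzero,
the zero mode has the form $(1,\nu)$ with $\nu\neq0$. With
$n=3\sigma-2\kappa/3$ we have $W_{\sigma s}=-2n$, and the conditions are
\begin{gather}
W_{\sigma\sigma}=6\sigma^2+2r-6s-\tfrac43\kappa=2n\nu,\qquad
W_{ss}=3s^2+r-\tfrac43\kappa=\frac{2n}{\nu}\ge0,\notag\\
s\nu^3-3\nu+2\sigma=0 .
\label{third}
\end{gather}
Eliminating $r$ between the first two equations, and from \Eq{dh}, we get
\begin{equation}
3q(1+s+\sigma)=\frac n\nu(1-\nu)(2+\nu),\qquad
\Delta h=q\,\big[q(3+q+3\sigma)+n(2+\nu)\big].
\label{final}
\end{equation}
The first relation shows that $n/\nu>0$ and $-2<\nu<1$.

If $\nu>0$, \Eq{third} gives $n/\nu<3\sigma/\nu<9/2$. Since
$(1-\nu)(2+\nu)<2$, it follows that $q(1+q+2\sigma)<3$. Using also
$n(2+\nu)<9\sigma$, we find
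\begin{equation}
\Delta h<(3+q)(q^2+3\sigma q)<\tfrac12(3+q)(9-3q-q^2)
=\tfrac12(27-6q^2-q^3)<\tfrac{27}{2}.
\end{equation}

If $\nu<0$, then $n<0$. For $\kappa<9/2$ this implies $\sigma<1$ and $|n|<3$,
while \Eq{third} gives $|\nu|>\sqrt{3/s}$. With $(1-\nu)(2+\nu)\le9/4$, the
first relation in \Eq{final} yields $q<\frac94\sqrt{s/3}\,/(1+s)<1$. The
second one then gives $\Delta h<q^2(3+q+3\sigma)<7$.

In both cases $\Delta h<27/2$, which proves the theorem.

\end{document}
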